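\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\renewcommand{\thesection}{\Roman{section}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\W}{\mathfrak{W}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\diag}{diag}

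\title{Superintegrable discretizations of the rational Ruijsenaars--Schneider model and their symmetry algebras: rigidity and the inverse problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We classify the isospectral birational canonical maps of the rational Ruijsenaars--Schneider model. Each nontrivial one is maximally superintegrable and has a polynomial symmetry algebra. Under a transversality condition, the abstract algebra determines the map up to a rapidity shift and a rescaling of the step by a Casimir. Only the exact flow leaves the algebra undeformed. In particular, the deformation recently found by Drozdov changes the isomorphism class, although it is formally and birationally trivial. We then answer, for this model, the inverse problem raised in that work: we give necessary and sufficient conditions for a deformed algebra to come from a discretization, and we reconstruct the map. For every $N\ge2$ we exhibit a deformation that comes from no birational canonical map of infinite order on any $2N$-dimensional phase space.
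\end{abstract}

\tableofcontents

\section{Introduction}

A nontrivial Hamiltonian flow with $N$ degrees of freedom has at most $2N-1$ independent integrals of motion. Integrable systems that reach this bound are called \emph{maximally superintegrable} (MS). Their integrals cannot all commute, and they often generate a polynomial Poisson algebra, the \emph{symmetry algebra}~\cite{MPW}. These notions also make sense for canonical maps, so one can ask what happens to the symmetry algebra when time is discretized.

Two recent papers study this question. The rational Calogero--Moser model and its Nijhoff--Pang discretization are both MS~\cite{Woj,UVYY}, and Drozdov, Gubbiotti and Latini~\cite{DGL} found that the time step $h$ deforms the relations among the integrals. Drozdov~\cite{Dro} then treated the rational Ruijsenaars--Schneider (RS) model~\cite{RS,AF}. He proved that its discretization by Nijhoff, Ragnisco and Kuznetsov (NRK)~\cite{NRK} is MS, and he computed its symmetry algebra $\widetilde\A^{(N)}$, a deformation of the continuous-time algebra $\A^{(N)}$.

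That result concerns one map and one choice of generators. It does not decide whether the two algebras are isomorphic, or how much of the map the algebra remembers. The paper~\cite{Dro} also poses an inverse problem: can superintegrable discretizations be obtained systematically by deforming the symmetry algebra?

We settle these questions for the RS model with any number $N\geq2$ of particles. After the preliminaries in section~\ref{sec:bg}, we prove the following.
\begin{itemize}
\item In section~\ref{sec:SI}, we show that the isospectral birational canonical maps correspond to closed rational one-forms $\alpha$ in $N$ variables. For $\alpha\ne0$ the map is MS, with a polynomial symmetry algebra $\A_\alpha$. We give explicit structure relations for a family of maps labelled by a polynomial $w$. The case $\deg w=1$ is that of~\cite{Dro}.
\item In section~\ref{sec:rigid}, we prove a rigidity theorem that recovers the map from the isomorphism class of $\A_\alpha$. It gives $\widetilde\A^{(N)}\not\cong\A^{(N)}$ for all $h\neq0$, and families of pairwise non-isomorphic deformations with arbitrarily many parameters.
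\item In section~\ref{sec:inverse}, we characterize the deformations that come from discretizations. We also prove that the integrals of \emph{any} MS birational map of infinite order carry an invariant algebraic volume form. This yields deformations that no such map realizes.
\end{itemize}
Section~\ref{sec:concl} discusses the scope of the results.

\section{Background material and overview of existing results}\label{sec:bg}

Throughout, $N\ge2$. Algebras and their isomorphisms are over $\C$, except where the step $h$ is treated as a variable.

\subsection{Rational Ruijsenaars--Schneider model and its discretization}

\paragraph{Continuous-time case.}
Let $q_i,p_i$ be canonical coordinates and let $\chi\ne0$. Set
\[
b_i=e^{p_i}\prod_{j\ne i}\Bigl(1+\frac{\chi^2}{(q_i-q_j)^2}\Bigr)^{1/2},\qquad
L_{i,j}=\frac{\ii\chi\, b_j}{q_i-q_j+\ii\chi},\qquad X=\diag(q_1,\dots,q_N).
\]
The functions $F_k=\tr L^k$ and $J_k=\tr(XL^k)$, $k\in\mathbb Z$, satisfy~\cite{AF}
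\begin{equation}\label{eq:AF}
\{F_j,F_k\}=0,\qquad \{J_m,F_k\}=kF_{m+k},\qquad \{J_m,J_n\}=(n-m)J_{m+n}.
\end{equation}
The Hamiltonian is $F_1$. The algebra $\A^{(N)}$ of~\cite{Dro} is generated by $F_1,\dots,F_N$ and the integrals
\[
K_{m,n}=J_mF_{n+1}-J_nF_{m+1},\qquad 1\le n<m\le N.
\]

\paragraph{Discrete-time case.}
Put $\kappa=\ii h/\chi$. A bar denotes the value after one step, and $\sim$ denotes simultaneous conjugacy of pairs of matrices. The Lax representation of the NRK map~\cite{NRK,Suris,Dro} reads
\begin{equation}\label{eq:NRK}
(\bar X,\bar L)\sim\bigl(X+hL(1-\kappa L)^{-1},\,L\bigr).
\end{equation}
The algebra $\widetilde\A^{(N)}$ is generated in the same way as $\A^{(N)}$, with $J_m-\kappa J_{m+1}$ in place of $J_m$.

Equation~\eqref{eq:NRK} determines the new particles only up to their order. We therefore work with the field $\F=\C(q,b)^{S_N}$ of symmetric rational observables. A \emph{birational canonical map} is a Poisson automorphism $\Phi\colon f\mapsto\bar f$ of $\F$. It is \emph{isospectral} if it fixes $F_1,\dots,F_N$.

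\subsection{Observables and vector fields}

Let $\lambda_1,\dots,\lambda_N$ be the eigenvalues of $L$, and write
\[
\B=\C[F_1,\dots,F_N],\qquad \K=\Frac\B,\qquad \Lambda=\prod_i\lambda_i,\qquad \Delta=\prod_{i<j}(\lambda_i-\lambda_j)^2 .
\]
The elements $\Lambda,\Delta$ are non-proportional and irreducible in $\B$. We use the vector fields $\partial_k=\partial/\partial F_k$ and $\ell_m=\sum_i\lambda_i^{m+1}\partial/\partial\lambda_i$. They satisfy $\ell_mF_k=kF_{m+k}$ and $[\ell_m,\ell_n]=(n-m)\ell_{m+n}$, and the Vandermonde formula gives
\begin{equation}\label{eq:det}
\det(\ell_mF_k)_{m,k=1}^N=N!\,\Lambda^2\Delta .
\end{equation}
By the Cayley--Hamilton theorem, $\W=\bigoplus_{m=1}^N\B\ell_m$ contains every $\ell_m$ with $m\ge1$. Hence it is a Lie algebra. Direct differentiation shows that
\begin{equation}\label{eq:log}
v(\Lambda)\in\Lambda\B,\qquad v(\Delta)\in\Delta\B\qquad (v\in\W).
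\end{equation}

The next lemma is a birational form of Ruijsenaars' action-angle map~\cite{Rui}. We include its short proof.

\begin{lemma}\label{lem:cot}
There is a $\K$-linear map $J\colon\Der\K\to\F$ with $J[\ell_m]=J_m$ and
\begin{equation}\label{eq:cot}
\{J[v],f\}=v(f)\quad(f\in\K),\qquad \{J[u],J[v]\}=J\bigl[[u,v]\bigr].
\end{equation}
The elements $P_k=J[\partial_k]$ are algebraically independent over $\K$, and $\F=\K(P_1,\dots,P_N)$. An element of $\F$ that commutes with all $F_k$ lies in $\K$.
\end{lemma}

\begin{proof}
The matrix $[X,L]+\ii\chi L$ has entries $\ii\chi b_j$, so it has rank one. At a generic point the $\lambda_i$ are distinct and nonzero, because $L\to\diag(b_i)$ as the particles separate. In an eigenbasis of $L$, the rank condition reads
\[
(\lambda_j-\lambda_i)X_{i,j}+\ii\chi\lambda_i\delta_{i,j}=\ii\chi\,y_iy_j'.
\]
Thus $y_iy'_i=\lambda_i\neq0$, and we may rescale the basis so that all $y_i=1$. Then $X_{i,j}=\ii\chi\lambda_j/(\lambda_j-\lambda_i)$ for $i\ne j$. Writing $X_{i,i}=\lambda_i\xi_i$, we get $J_m=\sum_i\lambda_i^{m+1}\xi_i$.

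It follows that $F_1,\dots,F_N,J_1,\dots,J_N$ determine the set $\{(\lambda_i,\xi_i)\}$. This set determines $(X,L)$ up to conjugacy, and hence the set $\{(q_i,b_i)\}$, since $b_i=L_{i,i}$ in an eigenbasis of $X$. So these $2N$ functions generate $\F$ and are algebraically independent.

Define $J[v]=\sum_iv(\lambda_i)\xi_i$. Equations~\eqref{eq:cot} hold on the basis $\ell_1,\dots,\ell_N$ by~\eqref{eq:AF}, and they extend by the Leibniz rule. The last claim follows from $\{f,F_k\}=\partial f/\partial P_k$.
\end{proof}

\section{Superintegrability of all isospectral discretizations}\label{sec:SI}

For a closed one-form $\alpha=\sum_k\alpha_k\,dF_k$ with $\alpha_k\in\K$, define
\[
\g_\alpha=\{v\in\W:\alpha(v)=0\},\qquad \A_\alpha=\B\bigl[\,J[v]:v\in\g_\alpha\,\bigr]\subset\F .
\]

\begin{theorem}\label{thm:class}
The isospectral birational canonical maps are exactly the maps
\begin{equation}\label{eq:Phi}
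\Phi_\alpha\colon\ F_k\mapsto F_k,\qquad J[v]\mapsto J[v]+\alpha(v),
\end{equation}
where $\alpha$ is a closed rational one-form. In matrix form,
\begin{equation}\label{eq:matrix}
(\bar X,\bar L)\sim\Bigl(X+\sum_{k=1}^Nk\alpha_kL^k,\ L\Bigr).
\end{equation}
If $\alpha\neq0$, then $\Phi_\alpha$ has infinite order and is MS. Moreover, $\A_\alpha$ is a finitely generated Poisson algebra, and $\Frac\A_\alpha$ is the field of all rational integrals of $\Phi_\alpha$ in $\F$.
\end{theorem}

\begin{proof}
Let $\Phi$ be isospectral. By~\eqref{eq:cot}, $\Phi(J[v])-J[v]$ commutes with all $F_k$, so it lies in $\K$. It is $\K$-linear in $v$, and therefore equals $\alpha(v)$ for a one-form $\alpha$.

Conversely, any $\alpha$ defines a field automorphism~\eqref{eq:Phi}. It preserves the first relation in~\eqref{eq:cot}. It preserves the second if and only if $u(\alpha(v))-v(\alpha(u))=\alpha([u,v])$ for all $u,v$, that is, $d\alpha=0$. Since $\Phi_\alpha$ shifts $\xi_i$ by $\sum_kk\alpha_k\lambda_i^{k-1}$, formula~\eqref{eq:matrix} follows from the proof of lemma~\ref{lem:cot}.

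Let $\alpha\ne0$. The module $\g_\alpha$ has rank $N-1$ and is finitely generated, because $\B$ is Noetherian. It is a Lie algebra, because $d\alpha=0$. So $\A_\alpha$ is a finitely generated Poisson algebra. Choose independent $v_1,\dots,v_{N-1}\in\g_\alpha$, and $v_N\in\Der\K$ with $\alpha(v_N)=1$. Then $\F=\K(J[v_1],\dots,J[v_N])$, and $\Phi_\alpha$ adds $1$ to $J[v_N]$ while fixing the other generators. Its fixed field is therefore $\K(J[v_1],\dots,J[v_{N-1}])=\Frac\A_\alpha$, of transcendence degree $2N-1$.
\end{proof}

Polynomial shifts of the form~\eqref{eq:matrix} are familiar from the theory of Calogero--Moser spaces~\cite{BW}. In particle coordinates, the new state is read off from the poles and residues of
\[
\sum_i\frac{\bar b_i}{z-\bar q_i}=\tr\Bigl[\Bigl(z-X-\sum_kk\alpha_kL^k\Bigr)^{-1}L\Bigr].
\]
The exact time-$h$ flow of $F_1$ corresponds to $\alpha=h\,dF_1$.

Theorem~\ref{thm:class} holds, with the same proof, over the field of constants $\C(h)$. We call $\Phi_\alpha$ an \emph{isospectral discretization} if $\alpha$ is rational in $h$ and
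\begin{equation}\label{eq:disc}
\alpha=h\,\tau(F_1)\,dF_1+O(h^2),\qquad \tau\neq0 .
\end{equation}
Then $\bar f=f+h\tau(F_1)\{f,F_1\}+O(h^2)$. We allow the energy-dependent unit of time $\tau$ because $\tau(F_1)\,dF_1$ and $dF_1$ have the same symmetry algebra.

We now make $\A_\alpha$ explicit for a family that contains the algebras of~\cite{Dro}. Let $w(z)=\sum_rw_rz^r$ be a polynomial with $w_0=1$. Put
\[
\alpha_w=\sum_i\frac{d\lambda_i}{w(\lambda_i)},\qquad J^w_m=\tr\bigl(X\,w(L)L^m\bigr),\qquad K^w_{m,n}=J^w_mF_{n+1}-J^w_nF_{m+1}.
\]
The map $\Phi_{h\alpha_w}$ is $(\bar X,\bar L)\sim(X+hL\,w(L)^{-1},L)$. We write $\A_w$ for $\A_{\alpha_w}$.

\begin{prop}\label{prop:w}
The algebra $\A_w$ is generated by $F_1,\dots,F_N$ and the $K^w_{m,n}$ with $1\le n<m\le N$. In particular,
\[
\A_w=\A^{(N)}\ \text{ for } w=1,\qquad \A_w=\widetilde\A^{(N)}\ \text{ for } w=1-\kappa z .
\]
The $\B$-linear assignment $K_{m,n}\mapsto K^w_{m,n}$ defines an isomorphism of commutative algebras $\A^{(N)}\to\A_w$. With $K^{w|s}_{m,n}=(m+1)K^w_{m+s,n}+(n+1)K^w_{m,n+s}$, the brackets are
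\begin{align}
\{F_k,K^w_{m,n}\}&=k\sum_rw_r\bigl(F_{m+1}F_{k+n+r}-F_{n+1}F_{k+m+r}\bigr),\label{eq:FK}\\
\{K^w_{i,j},K^w_{m,n}\}&=\sum_rw_r\bigl(F_{j+1}K^{w|i+r}_{m,n}-F_{i+1}K^{w|j+r}_{m,n}+F_{m+1}K^{w|n+r}_{i,j}-F_{n+1}K^{w|m+r}_{i,j}\bigr).\label{eq:KK}
\end{align}
Indices above $N$ are reduced by the Cayley--Hamilton theorem.
\end{prop}

\begin{proof}
Put $\ell^w_m=\sum_rw_r\ell_{m+r}$, so that $J[\ell^w_m]=J^w_m$ and $\alpha_w(\ell^w_m)=F_{m+1}$. Thus $K^w_{m,n}\in\A_w$.

Conversely, any $v\in\g_{\alpha_w}$ has the form $\sum_i\lambda_i^2f(\lambda_i)\,\partial/\partial\lambda_i$ with $f\in\B[z]$ and $\sum_i\lambda_i^2f(\lambda_i)/w(\lambda_i)=0$. In $\C[\lambda]$, the polynomial $w(\lambda_1)$ is coprime to $\lambda_1$ and to $w(\lambda_j)$ for $j\neq1$. Hence it divides $f(\lambda_1)$. The quotient is symmetric in $\lambda_2,\dots,\lambda_N$, so it equals $\sum_{m=1}^Nc_m\lambda_1^{m-1}$ with $c_m\in\B$. Therefore
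\[
v=\sum_{m=1}^Nc_m\ell^w_m,\qquad \sum_{m=1}^Nc_mF_{m+1}=0 .
\]
The polynomials $F_2,\dots,F_{N+1}$ vanish together only at $\lambda=0$. Indeed, if the nonzero $\lambda_i$ took $s\geq1$ distinct values, their multiplicities would solve the nonsingular Vandermonde system $F_2=\dots=F_{s+1}=0$. So these polynomials form a regular sequence in $\B$, and all their syzygies are generated by the Koszul ones. This says that $J[v]$ is a $\B$-linear combination of the $K^w_{m,n}$.

The substitution $J_m\mapsto J^w_m$ is a $\K$-linear change of the variables $J_1,\dots,J_N$ with determinant $\det w(L)\ne0$. This gives the isomorphism of commutative algebras.

Finally, $\{J^w_m,F_k\}=k\sum_rw_rF_{m+k+r}$, which gives~\eqref{eq:FK}, and $\{J^w_i,J^w_m\}=(m-i)\sum_rw_rJ^w_{i+m+r}$. Writing $m-i=(m+1)-(i+1)$, we find
\begin{align*}
\{J^w_iF_{j+1},J^w_mF_{n+1}\}=\sum_rw_r\Bigl[&F_{j+1}\bigl((m+1)J^w_{i+m+r}F_{n+1}+(n+1)J^w_mF_{i+n+r+1}\bigr)\\
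-&F_{n+1}\bigl((i+1)J^w_{i+m+r}F_{j+1}+(j+1)J^w_iF_{j+m+r+1}\bigr)\Bigr].
\end{align*}
Antisymmetrizing in $(i,j)$ and in $(m,n)$ gives~\eqref{eq:KK}.
\end{proof}

Take $w(z)=W(hz)$ for a polynomial $W$ with $W(0)=1$. Then $\Phi_{h\alpha_w}$ is a discretization with $\tau=1$. It has order $r$ if $W-1$ vanishes to order $r$ at the origin. Relations~\eqref{eq:FK}--\eqref{eq:KK} then deform the bracket of $\A^{(N)}$ on a fixed commutative algebra.

\section{Rigidity of the symmetry algebras}\label{sec:rigid}

\subsection{The algebra determines the map}

We begin with two particles, where the mechanism is easy to see.

\begin{example}[$N=2$]
For $w=1-\kappa z$ and $K=K^w_{2,1}$ we have $\A_w=\C[F_1,\Lambda,K]$ and $\Delta=F_1^2-4\Lambda$. Equation~\eqref{eq:FK} gives
\[
\{F_1,\Lambda\}=0,\qquad \{F_1,K\}=\kappa\Lambda^2\Delta,\qquad \{\Lambda,K\}=\Lambda^2\Delta .
\]
The centre is generated by $F_1-\kappa\Lambda$, and all brackets together generate the ideal $(\Lambda^2\Delta)$. The surface $\Delta=0$ is thus intrinsic to the algebra. On it, the Casimir equals $F_1-\kappa F_1^2/4$. Its generic level sets there have one component if $\kappa=0$, and two otherwise. So the algebras with $\kappa=0$ and $\kappa\neq0$ are not isomorphic.
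\end{example}

For $c\in\C^*$, let $S_c$ be the rapidity shift $b_i\mapsto cb_i$. It is canonical, and it acts by $F_k\mapsto c^kF_k$ and $J_m\mapsto c^mJ_m$.

Given $\alpha\ne0$, let $\alpha^\circ$ be a multiple of $\alpha$ whose coefficients are coprime elements of $\B$. Put
\[
d_\alpha=\gcd\bigl(\alpha^\circ(\ell_1),\dots,\alpha^\circ(\ell_N)\bigr).
\]
We call $\alpha$ \emph{transversal} if $d_\alpha=1$. Remark~\ref{rem:trans} shows that this is a mild condition.

\begin{theorem}\label{thm:rigid}
Let $\alpha,\alpha'$ be nonzero closed rational one-forms, with $\alpha$ transversal. Then $\A_\alpha\cong\A_{\alpha'}$ as Poisson algebras if and only if
\[
\alpha'=C\cdot S_c(\alpha)\qquad\text{for some } c\in\C^*,\ C\in\K^* .
\]
In that case $C$ is a Casimir of $\Frac\A_{\alpha'}$.
\end{theorem}

The isomorphism is not assumed to respect generators or degrees. Our first step is therefore to locate $\B$ inside $\A_\alpha$. We use locally nilpotent derivations, following the method of Makar-Limanov~\cite{ML}; see~\cite{LZ} for its use on configuration spaces.

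\begin{lemma}\label{lem:lnd}
An element $f\in\A_\alpha$ lies in $\B$ if and only if $\delta=\{f,\cdot\}$ is locally nilpotent on $\A_\alpha$.
\end{lemma}

\begin{proof}
If $f\in\B$, then $\delta$ lowers the degree in the $P_k$.

Conversely, let $\delta$ be locally nilpotent. Then $e^{t\delta}\colon\A_\alpha\to\A_\alpha[t]$ is an injective homomorphism. By~\eqref{eq:log}, $\delta\Lambda=r\Lambda$ with $r\in\A_\alpha$. Hence $\frac{d}{dt}e^{t\delta}\Lambda=(e^{t\delta}r)(e^{t\delta}\Lambda)$, and comparing degrees in $t$ gives $r=0$. In the same way, $\delta\Delta=0$.

Evaluate the polynomials $e^{t\delta}F_k$ at a point of the affine variety of $\A_\alpha$ where $\Lambda\Delta\ne0$. We obtain a polynomial curve in $\C^N$ on which $\Lambda$ and $\Delta$ are nonzero constants. The eigenvalues $\lambda_i(t)$ never collide, so they are entire functions of $t$. They grow polynomially, so they are polynomials. Their product is a nonzero constant, so each of them is constant.

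Such points are dense, and therefore $\delta F_k=0$ for all $k$. By lemma~\ref{lem:cot}, $f$ has degree zero in the $P_k$, that is, $f\in\B$.
\end{proof}

\begin{lemma}\label{lem:minors}
The greatest common divisor of the maximal minors of all $(N-1)\times N$ matrices $(v_i(F_k))$, with $v_1,\dots,v_{N-1}\in\g_\alpha$, is $\Lambda^2\Delta/d_\alpha$.
\end{lemma}

\begin{proof}
Localize $\B$ at an irreducible element, obtaining a discrete valuation ring $\mathcal O$. The map $\alpha^\circ/d_\alpha\colon\mathcal O\W\to\mathcal O$ is onto, with kernel $\mathcal O\g_\alpha$. So $\mathcal O\W$ has a basis $v_1,\dots,v_N$ such that $v_1,\dots,v_{N-1}$ is a basis of $\mathcal O\g_\alpha$ and $\alpha^\circ(v_N)=d_\alpha$.

The coefficients of the one-form $v\mapsto\det(v_1,\dots,v_{N-1},v)$ are the minors, up to sign. This form has the same kernel as $\alpha^\circ$, so it equals $r\alpha^\circ$, where $r$ is the local greatest common divisor of the minors. Evaluating at $v_N$ and using~\eqref{eq:det}, we see that $r\,d_\alpha$ is a unit times $\Lambda^2\Delta$.
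\end{proof}

The lifting step in the next lemma is a case of a known theorem on orbit spaces of reflection groups; see~\cite{KLM}. We prove what we need.

\begin{lemma}\label{lem:aut}
If an automorphism $\phi$ of $\B$ multiplies $\Lambda$ and $\Delta$ by constants, then $\phi=S_c$ for some $c\in\C^*$.
\end{lemma}

\begin{proof}
Apply $\phi$ to the coefficients of $\prod_i(z-\lambda_i)$. This gives a monic polynomial $p(z)$ with coefficients in $\B\subset\C[\lambda]$. Its discriminant is a nonzero constant times $\prod_{i<j}(\lambda_i-\lambda_j)^2$. The map $\lambda\mapsto p$ is finite, so the set $\Sigma\subset\C^N$ where $p$ has at most $N-2$ distinct roots has codimension at least two.

Near a point outside $\Sigma$, the polynomial $p$ splits holomorphically into linear factors and at most one quadratic factor, pairwise coprime at that point. The discriminant of the quadratic factor is $\prod_{i<j}(\lambda_i-\lambda_j)^2$ times a nonvanishing function. It therefore has a holomorphic square root, and $p$ has $N$ distinct germs of holomorphic roots.

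Since $\C^N\setminus\Sigma$ is simply connected, these germs define global functions $\rho_1,\dots,\rho_N$. They extend across $\Sigma$ and grow polynomially, so they are polynomials. They are algebraically independent, because $\phi$ is injective. Their product is a constant times $\lambda_1\cdots\lambda_N$. By unique factorization, $\rho_i=c_i\lambda_i$ after reordering. Finally, $\sum_i\rho_i=\phi(F_1)$ is symmetric, so all $c_i$ are equal.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:rigid}]
The map $S_c$ preserves $\W$, so it carries $\A_\alpha$ onto $\A_{S_c(\alpha)}$. Multiplying a form by $C$ does not change its kernel. This proves sufficiency.

Let $\Psi\colon\A_\alpha\to\A_{\alpha'}$ be a Poisson isomorphism. By lemma~\ref{lem:lnd}, it restricts to an automorphism $\phi$ of $\B$. Since $\{f,F_k\}=\partial f/\partial P_k$, we have
\[
\{f\in\A_\alpha:\{f,\B\}\subset\B\}=\B\oplus J[\g_\alpha].
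\]
The derivations that these elements induce on $\B$ are exactly the elements of $\g_\alpha$. The same holds for $\alpha'$, so $\phi\,\g_\alpha\,\phi^{-1}=\g_{\alpha'}$.

The Jacobian matrix of $\phi$ is invertible over $\B$, so $\phi$ matches the two ideals of minors. By lemma~\ref{lem:minors} and $d_\alpha=1$, the element $\phi(\Lambda)^2\phi(\Delta)$ divides $\Lambda^2\Delta$. Hence $\phi(\Lambda)\in\C^*\Lambda$ and $\phi(\Delta)\in\C^*\Delta$, and lemma~\ref{lem:aut} gives $\phi=S_c$.

The forms $\alpha'$ and $S_c(\alpha)$ thus have the same kernel, so $\alpha'=C\,S_c(\alpha)$. Both are closed, whence $dC\wedge\alpha'=0$. So $\g_{\alpha'}$ annihilates $C$, and $C$ is a Casimir.
\end{proof}

\begin{remark}\label{rem:trans}
By lemma~\ref{lem:minors}, $d_\alpha$ divides $\Lambda^2\Delta$. So $\alpha$ is transversal whenever, along each of the hypersurfaces $\Lambda=0$ and $\Delta=0$, its coefficients have no pole and $\alpha(\ell_1)$ is not identically zero.

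This holds for every $\alpha_w$. Indeed, its coefficients lie in $\B[1/\det w(L)]$, the polynomial $\det w(L)$ equals $1$ at the origin, and $\alpha_w(\ell_1)=\sum_i\lambda_i^2/w(\lambda_i)$. It also holds, for all but finitely many $h$, for any discretization~\eqref{eq:disc} in which $\alpha/h$ has a common denominator coprime to $\Lambda\Delta$ at $h=0$. There $\alpha(\ell_1)/h=\tau(F_1)F_2+O(h)$.
\end{remark}

\begin{corollary}\label{cor:rigid}
\begin{enumerate}
\item[(i)] For any nonzero closed $\alpha$, we have $\A_\alpha\cong\A^{(N)}$ if and only if $\alpha=\tau(F_1)\,dF_1$. That is, $\Phi_\alpha$ is the exact RS flow over an energy-dependent time.
\item[(ii)] $\A_w\cong\A_{\hat w}$ if and only if $\hat w(z)=w(cz)$ for some $c\in\C^*$.
\item[(iii)] The algebras $\widetilde\A^{(N)}$ with $h\ne0$ are isomorphic to one another, and none is isomorphic to $\A^{(N)}$.
\end{enumerate}
\end{corollary}

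\begin{proof}
For (i), apply the theorem to the transversal form $dF_1$, and note that $C\,dF_1$ is closed exactly when $C\in\C(F_1)$. For (ii), proportionality of $\alpha_{\hat w}$ and $S_c(\alpha_w)$ means that $w(c\lambda_i)/\hat w(\lambda_i)$ does not depend on $i$. As $N\ge2$, this ratio is constant, and it equals $1$ at the origin. Statement (iii) is the case $\deg w\le1$.
\end{proof}

Thus the polynomials of degree $d\geq1$ give a $(d-1)$-parameter family of isomorphism classes. Statement (i) resembles the theorem of Ge and Marsden~\cite{GM} on energy-preserving symplectic integrators. Here the energy is always preserved, and the symmetry algebra detects the error instead.

\subsection{Formal and birational triviality}

The non-isomorphism just proved cannot be seen by expanding in $h$. For the NRK map, it also disappears on passing to fractions.

\begin{prop}\label{prop:trivial}
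\begin{enumerate}
\item[(i)] For $w(z)=W(hz)$, the deformation~\eqref{eq:FK}--\eqref{eq:KK} of $\A^{(N)}$ is trivial over $\C[[h]]$.
\item[(ii)] For $h\neq0$, the centre of $\widetilde\A^{(N)}$ is $\C[C]$, where $C=\det(1-\kappa L)$. The Poisson fields $\Frac\widetilde\A^{(N)}$ and $\Frac\A^{(N)}$ are isomorphic.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $\psi(z)=\int_0^zds/W(hs)$. Write $\psi^{m+1}=\sum_{r\ge m}c_{m,r}h^{r-m}z^{r+1}$, where $c_{m,m}=1$. The formal substitution $\lambda_i\mapsto\psi(\lambda_i)$, $\xi_i\mapsto w(\lambda_i)\xi_i$ is a cotangent lift, so it is canonical. It acts by
\[
F_{m+1}\mapsto\sum_rc_{m,r}h^{r-m}F_{r+1},\qquad K_{m,n}\mapsto\sum_{r,s}c_{m,r}c_{n,s}h^{r+s-m-n}K^w_{r,s}.
\]
Identify $K^w_{r,s}$ with $K_{r,s}$ as in proposition~\ref{prop:w}. We obtain an endomorphism of $\A^{(N)}[[h]]$ that carries the original bracket to the deformed one. It is the identity modulo $h$, hence an automorphism.

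(ii) By lemma~\ref{lem:cot}, the centre of $\A_\alpha$ consists of the $f\in\B$ with $df\wedge\alpha=0$. For $w=1-\kappa z$ we have $\alpha_w=-\kappa^{-1}dC/C$. In terms of the elementary symmetric polynomials, $C=\sum_{k=0}^N(-\kappa)^ke_k$. So $C,e_2,\dots,e_N$ are polynomial coordinates on $\C^N$, and the centre is $\C[C]$.

Let $\phi$ be the automorphism of $\B$ that sends $e_1=F_1$ to $C$ and fixes $e_2,\dots,e_N$. Its lift $J[v]\mapsto J[\phi v\phi^{-1}]$ is a Poisson automorphism of $\F$. It maps $J[\ker dF_1]$ onto $J[\ker dC]$, and so identifies the two fields.
\end{proof}

\section{The inverse problem}\label{sec:inverse}

\subsection{Reconstruction of a map from a deformed algebra}

We now start from a bracket, with no map given. The following definition covers the relations displayed in the concluding section of~\cite{Dro}, and allows any polynomial dependence on $h$.

\begin{definition}
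A \emph{deformation} is a $\C[h]$-bilinear Poisson bracket $\{\cdot,\cdot\}_h$ on $\A^{(N)}[h]$ that equals the original one at $h=0$ and satisfies
\[
\{F_j,F_k\}_h=0,\qquad \{F_k,K_{m,n}\}_h\in\B[h].
\]
It is \emph{linear} if each $\{K_{i,j},K_{m,n}\}_h$ is a $\B[h]$-linear combination of the $K_{r,s}$.

A \emph{realization} consists of an isospectral discretization $\Phi$ and an injective $\B[h]$-linear Poisson homomorphism $\iota\colon\A^{(N)}[h]\to\F(h)$. We require that $\Phi$ fix the image of $\iota$ pointwise, and that $\iota(K_{m,n})=K_{m,n}+O(h)$.
\end{definition}

In this section the indices $j,k$ on $G,u,v,\beta,\gamma$ run from $2$ to $N$. The $\K$-span of the $K_{m,n}$ has the basis $P_2,\dots,P_N$, and $\Frac\A^{(N)}=\K(P_2,\dots,P_N)$. The matrix $M=(\{P_j,F_k\}_h)_{j,k=2}^N$ has entries in $\K[h]$ and equals the identity at $h=0$. Define
\[
G_j=\sum_k(M^{-1})_{j,k}P_k,\qquad u_j=\{G_j,F_1\}_h,\qquad \beta_{j,k}=\{G_j,G_k\}_h .
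\]
Then $\{G_j,F_k\}_h=\delta_{j,k}$ for $k\geq2$. Moreover, $G_j=P_j+O(h)$, and $u_j\in\K(h)$ is $O(h)$. The derivation $\{G_j,\cdot\}_h$ acts on $\K(h)$ as
\[
v_j=\partial_j+u_j\partial_1 .
\]
For $k\ge2$ we have $\{\cdot,F_k\}_h=\partial/\partial G_k$. The Jacobi identity shows that these derivations annihilate every $\beta_{j,k}$. Hence $\beta_{j,k}\in\K(h)$, and a second use of the Jacobi identity gives $[v_j,v_k]=0$. For a linear deformation, $\beta_{j,k}$ is also linear and homogeneous in the $G$'s, so it vanishes.

The $v_j$ span the kernel of the \emph{characteristic form}
\[
\omega=dF_1-\sum_ju_j\,dF_j .
\]

\begin{theorem}\label{thm:inverse}
A deformation has a realization if and only if both of the following hold.
\begin{enumerate}
\item[(a)] There is a nonzero $\mu\in\K(h)$ with $d(\mu\omega)=0$, or equivalently
\begin{equation}\label{eq:mu}
v_j(\mu)+\mu\,\partial_1u_j=0\qquad(j=2,\dots,N).
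\end{equation}
\item[(b)] There are $\gamma_j\in\K(h)$, with $\gamma_j=O(h)$, such that $\beta_{j,k}=v_j(\gamma_k)-v_k(\gamma_j)$.
\end{enumerate}
Condition \textup{(b)} holds with $\gamma_j=0$ for every linear deformation.

Normalize $\mu$ by a power of $h$ so that it is finite and nonzero at $h=0$. Then all realizations are given by
\begin{equation}\label{eq:recon}
\Phi=\Phi_{h\mu\omega},\qquad \iota(G_j)=J[v_j]+\gamma_j .
\end{equation}
The map $\Phi$ is MS, the image of $\iota$ generates its field of rational integrals, and $\tau=\mu|_{h=0}$. The factor $\mu$ is unique up to multiplication by a Casimir.
\end{theorem}

\begin{proof}
Since the $v_j$ commute and are annihilated by $\omega$, we have
\[
d(\mu\omega)(v_j,v_k)=0,\qquad d(\mu\omega)(v_j,\partial_1)=v_j(\mu)+\mu\,\partial_1u_j .
\]
This proves the equivalence in (a).

Suppose that $(\Phi_\alpha,\iota)$ is a realization, and extend $\iota$ to the fraction field. The element $\gamma_j=\iota(G_j)-J[v_j]$ commutes with $F_1,\dots,F_N$, so it lies in $\K(h)$. It is $O(h)$, because both terms equal $P_j+O(h)$. By~\eqref{eq:cot},
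\begin{equation}\label{eq:gamma}
\{J[v_j]+\gamma_j,\,J[v_k]+\gamma_k\}=v_j(\gamma_k)-v_k(\gamma_j),
\end{equation}
which gives (b). Invariance of $\iota(G_j)$ means that $\alpha(v_j)=0$. So $\alpha=h\mu\omega$ for some $\mu\neq0$, and $d\alpha=0$ gives (a).

Conversely, assume (a) and (b). The elements $J[v_j]+\gamma_j$ are algebraically independent over $\K(h)$, so~\eqref{eq:recon} defines an injective homomorphism. It is Poisson by~\eqref{eq:cot} and~\eqref{eq:gamma}. Each $K_{m,n}$ is a combination of the $G_j$ with coefficients regular at $h=0$, so $\iota(K_{m,n})=K_{m,n}+O(h)$.

At $h=0$, equation~\eqref{eq:mu} says that $\mu|_{h=0}$ depends on $F_1$ only. Thus $h\mu\omega$ has the form~\eqref{eq:disc}. By theorem~\ref{thm:class} and its proof, $\Phi$ is MS, with field of integrals $\K(h)(J[v_2],\dots,J[v_N])$. Finally, the ratio of two solutions of~\eqref{eq:mu} is annihilated by all $v_j$, so it is a Casimir.
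\end{proof}

For example, the relations of~\cite{Dro} give $\omega$ proportional to $\sum_id\lambda_i/(1-\kappa\lambda_i)$. This form is closed, and~\eqref{eq:recon} returns the NRK map~\eqref{eq:NRK}.

\subsection{An obstruction on arbitrary phase spaces}

A deformation that violates (a) might still arise from a map on some other phase space. We now show that the algebraic version of (a) is necessary on every phase space. The next theorem is not specific to the RS model.

\begin{theorem}\label{thm:volume}
Let $\mathcal M$ be an irreducible complex variety of dimension $2N$ with a rational symplectic form $\Omega$. Let $\Phi$ be a birational canonical map of $\mathcal M$ of infinite order. Let $\E\subset\C(\mathcal M)$ be a Poisson subfield of transcendence degree $2N-1$ that consists of integrals of $\Phi$. Then, over a finite extension of $\E$, there is a nonzero $(2N-1)$-form invariant under all Hamiltonian vector fields of $\E$.
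\end{theorem}

In the language of~\cite{Wei}, $\E$ becomes unimodular on a finite cover. For smooth fibrations by isotropic tori, the analogous fact follows from action variables~\cite{DD}. The relation between unimodularity and closed defining one-forms in corank one is described in~\cite{GMP}. The proof below starts from the standard analysis of invariant curves of birational maps~\cite{Bel}.

\begin{proof}
The algebraic closure $\E_1$ of $\E$ in $\C(\mathcal M)$ is finite over $\E$. Replacing $\Phi$ by a power, we may assume that it fixes $\E_1$. Let $k$ be an algebraic closure of $\E_1$. Then $\mathcal L=\C(\mathcal M)\otimes_{\E_1}k$ is the function field of a smooth projective curve over $k$, and $\Phi$ is a $k$-automorphism of it of infinite order. Hence the fixed field of every nonzero power of $\Phi$ is $k$, and the curve has genus $0$ or $1$.

After passing to a further power, we are in one of three cases. In each, $\Phi$ commutes with the indicated $k$-derivation $D$.
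\begin{enumerate}
\item[(1)] $\mathcal L=k(z)$, $\Phi z=z+1$, and $D=\partial/\partial z$.
\item[(2)] $\mathcal L=k(z)$, $\Phi z=\zeta z$ with $\zeta\in k^*$, and $D=z\,\partial/\partial z$.
\item[(3)] $\mathcal L=k(x,y)$ with $y^2=4x^3-g_2x-g_3$, the map $\Phi$ is a translation, and $D=y\,\partial/\partial x$. We rescale $x,y$ so that $g_2^3-27g_3^2=1$.
\end{enumerate}
Fix $f\in\E$. The derivation $H=\{f,\cdot\}$ extends uniquely to $\mathcal L$, preserves $k$, and commutes with $\Phi$. The commutator $[H,D]$ is $k$-linear and commutes with $\Phi$. So $[H,D]=mD$ with $m\in k$. We claim that $m=0$.

In case (1), $Hz$ is $\Phi$-invariant, so it lies in $k$. Thus $m=-D(Hz)=0$.

In case (2), put $r=Hz/z$. Applying $[H,D]=mD$ to $z$ gives $\partial r/\partial z=-m/z$. The derivative of a rational function has no residue, so $m=0$.

In case (3), write $H=\delta+rD$, where $r\in\mathcal L$ and $\delta$ is the extension of $H|_k$ with $\delta x=0$. Applying $[H,D]=mD$ to $x$ gives $my=\delta y-yDr$. On the curve, this reads
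\[
\delta(1/y)\,dx+m\,dx/y=-dr .
\]
All coefficients lie in a finite extension of $\E$. We may therefore regard the curve as a holomorphic family over a small ball, on which $\delta$ is a vector field. Integrating over cycles shows that both basic periods of $dx/y$ satisfy $\delta\varpi=-m\varpi$. Now $g_2^3-27g_3^2$ is a homogeneous function of degree $-12$ of these periods. Hence $0=\delta(1)=12m$, and the claim is proved.

Let $\nu$ be the contraction of $\Omega^N$ with $D$, and let $f_1,\dots,f_{2N-1}$ be a transcendence basis of $\E$. Since $Df_i=0$, we have $\nu=\mu\,df_1\wedge\dots\wedge df_{2N-1}$ with $\mu\in\mathcal L^*$. The form $\nu$ is $\Phi$-invariant, so $\mu\in k$. Each $H$ preserves $\Omega$ and commutes with $D$, so it preserves $\nu$.
\end{proof}

\begin{corollary}\label{cor:obstr}
Fix a deformation and a complex value of $h$ at which $\det M\ne0$. Suppose that the resulting Poisson algebra embeds into the rational integrals of a birational canonical map of infinite order on some $2N$-dimensional variety. Then~\eqref{eq:mu} has a nonzero solution algebraic over $\K$. For linear deformations the converse also holds.
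\end{corollary}

\begin{proof}
Apply theorem~\ref{thm:volume} to $\E=\K(G_2,\dots,G_N)$, and write the invariant form as
\[
\mu\,dF_1\wedge\dots\wedge dF_N\wedge dG_2\wedge\dots\wedge dG_N .
\]
Invariance under $\{\cdot,F_k\}_h=\partial/\partial G_k$ gives $\partial\mu/\partial G_k=0$. The same is then true of the coefficients of the minimal polynomial of $\mu$ over $\E$, so $\mu$ is algebraic over $\K$. Invariance under $\{G_j,\cdot\}_h=v_j+\sum_k\beta_{j,k}\,\partial/\partial G_k$ is exactly~\eqref{eq:mu}.

Conversely, let the deformation be linear and let $\mu$ be an algebraic solution. Formula~\eqref{eq:Phi} with $\alpha=\mu\omega$ defines a Poisson automorphism of infinite order of $\K(\mu)(P_1,\dots,P_N)$. The embedding is $G_j\mapsto J[v_j]$.
\end{proof}

\subsection{A deformation that is not a symmetry algebra}

The derivations $Y=\{\cdot,F_2\}$ and $Z=\{J_0,\cdot\}$ preserve $\A^{(N)}$. For $Z$, this follows from $ZF_k=kF_k$ and $ZK_{m,n}=(m+n+1)K_{m,n}$.

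\begin{theorem}\label{thm:example}
For every $R\in\C[F_1,F_2]$, the formula
\begin{equation}\label{eq:ex}
\{f,g\}_h=\{f,g\}+hR\,(Yf\cdot Zg-Zf\cdot Yg)
\end{equation}
defines a linear deformation of $\A^{(N)}$. Take
\[
R=(F_1-1)(F_1+F_2-1).
\]
Then, for every $h\in\C^*$, the resulting Poisson algebra does not embed into the rational integrals of any birational canonical map of infinite order on a $2N$-dimensional variety.
\end{theorem}

\begin{proof}
Formula~\eqref{eq:ex} is a skew biderivation of the required shape. To prove the Jacobi identity, put
\[
\rho(v)=v+hR\,v(F_2)\,\ell_0,\qquad \eta=(1+2hRF_2)\,dF_1-hRF_1\,dF_2 .
\]
The $\K$-linear map $\rho$ has determinant $1+2hRF_2\neq0$. So $J[v]\mapsto J[\rho(v)]$ defines an injective $\B$-algebra homomorphism $\A^{(N)}\to\F$. It suffices to check on generators that it carries~\eqref{eq:ex} to the bracket of $\F$.

Let $u,v\in\g_{dF_1}$ and $f\in\B$. Then $\{J[v],f\}_h=\rho(v)f$, as required. Also $\{J[u],J[v]\}_h=J[\sigma]$, where
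\[
\sigma=[u,v]+hR\bigl(u(F_2)[\ell_0,v]-v(F_2)[\ell_0,u]\bigr)\in\g_{dF_1}.
\]
The difference $[\rho(u),\rho(v)]-\rho(\sigma)$ is a multiple of $\ell_0$. We have $\eta(\ell_0)=F_1$, and $\eta(\rho(v))=0$ whenever $v(F_1)=0$. The kernel of $\eta$ is closed under commutators, because $\eta$ involves only two variables. So $\eta$ annihilates the difference, which must therefore vanish. This proves the Jacobi identity.

Here $\det M=1+2hRF_2\ne0$ for every $h$, and $\omega$ is proportional to $\eta$. By corollary~\ref{cor:obstr}, it remains to show that $\eta$ has no algebraic integrating factor for the stated $R$ and $h\neq0$.

Use the coordinates $s=F_1-1$, $t=F_2/F_1^2$, and $F_3,\dots,F_N$. Then $\eta=ds-f\,dt$, with
\[
f=hF_1^3R=h(1+s)^5st+h(1+s)^3s^2=ht\,s+h(5t+1)s^2+O(s^3).
\]
Suppose that $\eta/V$ is closed for a nonzero algebraic function $V$. Then
\begin{equation}\label{eq:V}
\partial_tV+f\,\partial_sV-V\,\partial_sf=0 .
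\end{equation}
Expand $V=\sum_{r\ge r_0}V_rs^r$ in a Puiseux series. The coefficients are algebraic over $k_0=\C(t,F_3,\dots,F_N)$, and $V_{r_0}\neq0$.

The lowest term of~\eqref{eq:V} is $\partial_tV_{r_0}+(r_0-1)ht\,V_{r_0}=0$. If $r_0\ne1$, the norm of $V_{r_0}$ down to $k_0$ is a rational function whose logarithmic $t$-derivative is a nonzero multiple of $t$. This is impossible, since such a derivative vanishes at $t=\infty$. So $r_0=1$ and $\partial_tV_1=0$.

The coefficient of $s^2$ in~\eqref{eq:V} now gives $\partial_tV_2+ht\,V_2=h(5t+1)V_1$. Thus $U=V_2/V_1-5$ satisfies
\[
\partial_tU+ht\,U=h .
\]
The average of the conjugates of $U$ over $k_0$ is a solution that is rational in $t$. It has no finite pole, because $\partial_tU$ would have a pole of higher order than the other terms. So it is a polynomial in $t$. But then the left-hand side is either zero or of degree at least one, a contradiction.
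\end{proof}

\section{Discussion and outlook}\label{sec:concl}

The superintegrability and the structure relations found in~\cite{Dro} are the case $\deg w=1$ of theorem~\ref{thm:class} and proposition~\ref{prop:w}. Theorem~\ref{thm:rigid} shows that the deformation found there reflects a general phenomenon. Among isospectral birational maps, every departure from the exact flow, other than a change of the unit of time, changes the isomorphism class of the algebra. In the transversal case, that class identifies the map up to a rapidity shift and a Casimir factor in the step. By proposition~\ref{prop:trivial}, formal deformation theory cannot distinguish the members of the family $\A_w$.

The inverse problem has a positive part and a negative part. For a linear deformation, one computes $\omega$ from the brackets $\{F_k,K_{m,n}\}_h$ by linear algebra. A rational integrating factor then yields the map and all its rational integrals. However, the Jacobi identity does not guarantee such a factor, even for deformations of degree one in $h$.

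The results have three limits.
\begin{itemize}
\item Rigidity concerns the polynomial algebras $\A_\alpha$, which extend the choice made in~\cite{Dro}. It fails for their fraction fields, by proposition~\ref{prop:trivial}.
\item Theorem~\ref{thm:inverse} reduces realizability to the rational solvability of linear differential equations. We do not give an algorithm that decides this.
\item Theorem~\ref{thm:example} excludes birational maps, including those on finite covers. It makes no claim about transcendental maps or general multivalued correspondences.
\end{itemize}

Theorem~\ref{thm:volume} applies to every MS birational canonical map of infinite order, so it can be used to test candidate deformations of other symmetry algebras. A natural next problem is the analogue of theorem~\ref{thm:rigid} for the Calogero--Moser algebras of~\cite{DGL}. There the hypersurface $\Lambda=0$ is not distinguished, so lemma~\ref{lem:aut} would have to be replaced by a description of a larger automorphism group, as in~\cite{LZ}.

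\end{document}
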